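\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,enumerate,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Homol}{H}
\DeclareMathOperator{\TR}{TR}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Mm}{\mathcal M}
\newcommand{\LL}{\mathscr L}
\newcommand{\GG}{\mathscr G}
\newcommand{\II}{\mathscr I}
\newcommand{\DD}{\mathscr D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Sl}{\mathsf{sl}}
\newcommand{\Gl}{\mathsf{gl}}
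\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{{\overline 0}}
\newcommand{\od}{{\overline 1}}

\begin{document}

\title[Cartan subalgebras of toral rank one]{Simple Lie algebras with a Cartan subalgebra of toral rank one in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the finite-dimensional simple Lie algebras over an algebraically closed field of characteristic $2$ which have a Cartan subalgebra of toral rank one, with no restriction on the absolute toral rank. They form six discrete families. We show that the list has no repetitions, and find the absolute toral rank of each of its members.
\end{abstract}

\maketitle

\section*{Introduction}

The ground field $K$ is algebraically closed of characteristic $2$, and simple Lie algebras are finite-dimensional.

The description of simple Lie algebras with a Cartan subalgebra of toral rank $1$ was an early step of the classification in large characteristics (Wilson \cite{W1}). In characteristic $2$, Skryabin \cite[Theorem 6.3]{Sk} proved that such an algebra is a Zassenhaus algebra, a Hamiltonian algebra in two variables, or a filtered deformation of a semisimple algebra. The socle of the latter is $S\otimes\Oo_1(2)$ with $S$ Zassenhaus, or $S\otimes\Oo_1(1)$ with $S$ Hamiltonian. It remained to find these deformations.

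Grishkov and Zusmanovich \cite{GZ} found them when $\dim S=3$. They deduced that a simple Lie algebra of absolute toral rank $2$ with a Cartan subalgebra of toral rank $1$ is $3$-dimensional. Their computation produced a two-parameter family of $15$-dimensional algebras. Grishkov, Guzzo, Rasskazova and Zusmanovich \cite{GGRZ} later showed that this family consists of a single algebra, of absolute toral rank $4$. The general case was proposed in \cite{GZ} and in \cite[Question 7]{Z}, and we know of no further progress on it.

Here we complete the classification (Theorem \ref{th-main}). The answer consists of the Zassenhaus algebras, three families of alternating Hamiltonian algebras in two variables, and two families of non-alternating Hamiltonian algebras in three variables. There are no continuous parameters. For each $r\ge3$, exactly $3r+\lfloor r/2\rfloor-7$ of these algebras have absolute toral rank $r$, and the case $r=2$ is the theorem of \cite{GZ}. The proof needs only a $\mathbb Z/2$-grading with nilpotent even part. We do not treat algebras of absolute toral rank $2$ which lack such a grading.

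The algebras in the list are known; the point is that there are no others. Non-alternating Hamiltonian algebras go back to Lin \cite{Lin}. Their theory was developed by Kondrateva, Kuznetsov and Chebochko \cite{KKC}, and both families needed here occur in Kondrateva's classification of non-alternating forms in three variables \cite{Kon}.

The obstacle noted in \cite{GZ} is the size of $\Homol^2(S,S)$. We avoid it by taking coefficients in an infinite-dimensional Cartan prolongation, where a single class matters. This use of Spencer cohomology is borrowed from the theory of transitive Lie algebras \cite{SS}. It embeds our algebra into one of three fixed Lie algebras of formal series, and there the algebra is described by at most two differential equations. The graded algebras found on the way (Proposition \ref{prop-zero} and Lemma \ref{lem-odd}) are, in substance, those of Skryabin. We derive them directly in the form we need, so the proof does not depend on \cite{Sk}.

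In \S\ref{sec-prelim} we set up notation and define the six families. In \S\ref{sec-zero} we find the zero component of the associated graded algebra. The embedding is constructed in \S\ref{sec-h2} and the equations in \S\ref{sec-h1}; they are solved in \S\ref{sec-norm}. The main theorem is proved in \S\ref{sec-main}, and \S\ref{sec-skr} relates it to the examples of \cite{Sk} and \cite{GZ}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Divided powers}\label{ss-dp}

Let $\Oo_1$ and $\Oo_2$ be the algebras of formal divided power series in $p$, and in $p,q$, respectively. We write $f_p$ for $\partial_pf$, and so on. The \emph{order} of a monomial is the sum of its exponents. The order and the \emph{leading form} of a series refer to its terms of least order.

We have $f^2=f(0)^2$ for every $f$. For $f,g$ in the maximal ideal $\fm$ and any $h$,
$$
(f+g)^{(2)}=f^{(2)}+fg+g^{(2)},\qquad (hf)^{(2)}=h^2f^{(2)},\qquad (f^{(2)})_p=ff_p ,
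$$
and iteration of $f\mapsto f^{(2)}$ gives $f^{(2^j)}$. Any two elements of $\fm$ with independent linear parts can serve as new variables, and the chain rule holds. A nonconstant monomial other than $p^{(2^j)}$, $q^{(2^j)}$ is \emph{decomposable}, i.e., a product of two nonconstant monomials.

For $n,m\ge1$ we always put $N=2^n$, $M=2^m$. Let $\Oo_1(n)$ be the kernel of $\partial_p^N$ in $\Oo_1$, and $B$ the joint kernel of $\partial_p^N$, $\partial_q^M$ in $\Oo_2$. Put
$$
\mu=p^{(N-1)}q^{(M-1)},\qquad B^\circ=\partial_pB+\partial_qB,\qquad \eps=\sum_{k\ge0}q^{(kM)} .
$$
Thus $B^\circ$ is spanned by all monomials of $B$ except $\mu$. Also $\eps^2=1$, $\eps_q=q^{(M-1)}\eps$, and $\eps B$ is the joint kernel of $\partial_p^N$ and $\partial_q^M+1$.

We need one standard fact. \emph{A finite-dimensional graded unital subalgebra of $\Oo_2$ which is stable under $\partial_p,\partial_q$ is the joint kernel of $\partial_1^{2^a}$ and $\partial_2^{2^b}$, for some basis $\partial_1,\partial_2$ of $\langle\partial_p,\partial_q\rangle$ and some $a\ge b\ge0$.} Indeed, its annihilator in $K[\partial_p,\partial_q]$ is a graded Hopf ideal. This ideal is generated by its additive polynomials, because modulo these an element of least degree would be primitive, hence additive. The same holds in one variable.

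\subsection{Poisson brackets}

Put $\Aa_1=\Oo_1$, $\Aa_2=\Oo_2$ and $\Aa_4=\Oo_2\otimes K[x]$. Here and below, $K[x]$ and $K[x,y]$ are truncated: $x^2=y^2=0$. Given $J\in\Oo_2$ with $J(0)=1$, define
\begin{align}
\{f,g\}&=f_pg_p &&\text{on }\Aa_1,\label{br1}\\
\{f,g\}&=J(f_pg_q+f_qg_p) &&\text{on }\Aa_2,\label{br2}\\
\{f,g\}&=J(f_pg_q+f_qg_p)+f_xg_x &&\text{on }\Aa_4.\label{br4}
\end{align}
The Jacobi identity is immediate for $J=1$, and a change of variables reduces the general case to this one. The center is $K$, and $\{f,f\}\in K$. So $\LL=\Aa_d/K$ is a Lie algebra for $d=1,2,4$. We write $X_f=\{f,\cdot\}$.

\subsection{The six families}\label{ss-list}

Consider the following subalgebras of the algebras $\LL$. The last column will be justified in \S\ref{sec-main}.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l|l|l|l}
 &\text{space}&\text{bracket}&\text{range}&\dim&\TR\\ \hline
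\mathsf W(n)&\Oo_1(n)/K&\eqref{br1}&n\ge2&2^n-1&n\\
\mathsf H(n,m)&B^\circ/K&\eqref{br2},\ J=1&n\ge m\ge2&2^{n+m}-2&n+m-1\\
\mathsf T(n,m)&B/K&\eqref{br2},\ J=1+\mu&n\ge m\ge2&2^{n+m}-1&n+m\\
\mathsf A(n,m)&\eps B^\circ&\eqref{br2},\ J=\eps&n\ge2,\ m\ge1&2^{n+m}-1&n+m\\
\mathsf P(n,m)&(B+xB^\circ)/K&\eqref{br4},\ J=1&n\ge m\ge2&2^{n+m+1}-2&n+m\\
\mathsf Q(n,m)&(B+x\eps B)/K&\eqref{br4},\ J=1&n\ge2,\ m\ge1&2^{n+m+1}-1&n+m+1
\end{array}
$$
These spaces are closed under the bracket, since for $f,g\in B$ both $f_pg_q+f_qg_p=(fg_q)_p+(fg_p)_q$ and $q^{(M-1)}(fg)_p$ lie in $B^\circ$. For the same reason $\mathsf H$, $\mathsf A$, $\mathsf P$ contain the commutants of $B/K$, $\eps B$, $(B+xB)/K$, respectively.

The map $f\mapsto X_f$ identifies $\mathsf W(n)$ with the Zassenhaus algebra $W_1'(n)$. The algebra $\mathsf H$ is the graded Hamiltonian algebra, and $\mathsf T$, $\mathsf A$ are the nongraded ones, of Block and Albert--Zassenhaus type (cf.\ \cite{CM}). In the variables $x_1=q$, $x_2=p$, and $x_3=x$ or $\eps x$, the algebras $\mathsf P$ and $\mathsf Q$ are those attached in \cite{Kon} to the forms $\omega_1$ and $\omega_4$.

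\subsection{Gradings and filtrations}

Give $p^{(i)}q^{(j)}x^k$ the \emph{parity} of $i+j$ and the \emph{degree} $i+j-2$, with one exception: $x$ has degree $0$. Degrees define a filtration $\LL=\LL_{(-1)}\supset\LL_{(0)}\supset\cdots$. If $J$ is even, as it is in the table, parity defines a $\mathbb Z/2$-grading.

The associated graded algebra $\GG$ does not depend on $J$. For $d\le2$ it consists of polynomials modulo constants, and we put $\II=\GG$. For $d=4$ we have $\GG=\II+K\partial_x$, where $\II$ is the tensor product of the graded algebra for $d=2$ with $K[x]$, and $\partial_x$ is the class of $x$.

The algebra $\GG$ is \emph{transitive}: no nonzero element of degree $\ge0$ commutes with $\GG_{-1}$. We have $\dim\GG_{-1}=d$. The component $\GG_0$ is nilpotent, and acts on $\GG_{-1}$ as $\Gl(1)$, $\Sl(2)$, or
$$
\fg_4=K[x,y]+K[x]\partial_y+K\partial_x .
$$
In the last case $\GG_{-1}$ is identified with $K[x,y]$ by $q\mapsto1$, $p\mapsto y$. The algebra $\fg_4$ has the irreducible subalgebra
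$$
\fg_4'=K[x,y]+K(\partial_x+x\partial_y).
$$

A cochain has \emph{weight} $w$ if it raises the total degree by $w$, and $\Homol^k_w$ denotes the corresponding part of cohomology.

\subsection{Toral ranks}

For a simple Lie algebra $L$, let $L_2$ be its $2$-envelope in $\Der(L)$. The absolute toral rank $\TR(L)$ is the largest dimension of a torus in $L_2$. The toral rank of a subalgebra is defined in the same way from the restricted subalgebra of $L_2$ which it generates. For a Cartan subalgebra $H$, the maximal torus is generated by the semisimple parts of the $\ad h$, $h\in H$, and its centralizer in $L$ is $H$ (see \cite[Chapter 1]{St}). So $H$ has toral rank $1$ if and only if it has a single nonzero root. The root decomposition is then a $\mathbb Z/2$-grading with even part $H$.

\begin{lemma}\label{lem-simple}
Each algebra $L$ of \S\ref{ss-list} is simple, and $L_\ev$ is a Cartan subalgebra of toral rank $1$.
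\end{lemma}

\begin{proof}
The graded algebra $G\subset\GG$ of $L$ contains $\GG_{-1}$. We have $G_0=\GG_0$, except that $G_0=\fg_4'$ for $\mathsf Q(n,1)$. (For $m=1$, note that $\eps=1+q^{(2)}+\cdots$.) So $G_0$ is nilpotent and irreducible, and each $h\in L_\ev$ has a single eigenvalue $\lambda$ on $G_{-1}$. By transitivity, its only eigenvalue on $G_i$ is $i\lambda$. The value $\lambda=1$ occurs, since $[G_{-1},G_1]$ contains the identity operator $pq$ (or $p^{(2)}$, if $d=1$). Hence $L_\ev$ is a Cartan subalgebra with one nonzero root.

A nonzero ideal $I$ is therefore $\mathbb Z/2$-graded. Its graded ideal contains $G_{-1}$, by transitivity and irreducibility. So $I$ contains an even element with $\lambda=1$, and $I\supseteq L_\od$.

It remains to see that $L_\ev=\{L_\od,L_\od\}$. For $\mathsf W$, $\mathsf H$, $\mathsf T$, take brackets with $p$ and $q$; in $\mathsf T$ we have $\{p,q\}=1+\mu$. For $\mathsf P$, $\mathsf Q$ these brackets give everything but $\mu$, because $\partial_q$ is bijective on $\eps B$; and $\mu=\{xep^{(N-1)},xeq^{(M-1)}\}$ with $e=1$ or $\eps$. For $\mathsf A$, use $\{\eps q,\eps f\}=\eps f_p$ for $f\in B$, and $\{\eps p,\eps f\}=\eps f_q$ for monomials $f\in B$ involving $q$.
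\end{proof}

\subsection{The standing setup}\label{ss-setup}

In \S\S\ref{sec-zero}--\ref{sec-norm}, $L=L_\ev\oplus L_\od$ is a simple $\mathbb Z/2$-graded Lie algebra with $L_\ev$ nilpotent. Simplicity gives $L_\ev=[L_\od,L_\od]$. Choose a maximal proper $L_\ev$-submodule $Y$ of $L_\od$, and form the Weisfeiler filtration
$$
L_{(-1)}=L,\qquad L_{(0)}=L_\ev\oplus Y,\qquad L_{(i+1)}=\{u\in L_{(i)}\mid[u,L]\subseteq L_{(i)}\}\quad(i\ge0).
$$
Its terms are $\mathbb Z/2$-graded, and it reaches zero. The associated graded algebra $G$ is transitive, so $G_i$ has parity $i$. The nilpotent algebra $\fg=G_0$ acts faithfully and irreducibly on $V=G_{-1}$.

Fix a linear lifting of $V$ to $L_\od$, and let $R(u,v)\in\fg$ be the class of the bracket of the lifts of $u,v\in V$. The Jacobi identity gives
\begin{equation}\label{eq-bianchi}
R(u,v)w+R(v,w)u+R(w,u)v=0 .
\end{equation}

\section{The zero component}\label{sec-zero}

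\begin{proposition}\label{prop-zero}
We have $G_1\ne0$, and $d=\dim V$ is $1$, $2$ or $4$. In a suitable basis, $\fg$ is $\Gl(1)$, $\Sl(2)$, $\fg_4$ or $\fg_4'$. If $d=4$, the coefficient $\sigma(u,v)$ of $\partial_x$ in $R(u,v)$ is a nonzero $\fg$-invariant form.
\end{proposition}

\begin{lemma}\label{lem-ell}
Let $E$ be a finite-dimensional space, $\varphi:E\times E\to E$ a symmetric bilinear map, $b\in\End E$ and $\ell\in E^*$. Suppose that $\varphi(u,bv)=b\varphi(u,v)+\ell(u)v$ identically, and that $u,bu,v,bv$ are linearly independent for some $u,v$. Then $\ell=0$.
\end{lemma}

\begin{proof}
We have $\varphi(bu,bv)=b^2\varphi(u,v)+\ell(v)bu+\ell(bu)v$. By symmetry,
$$
\ell(v)bu+\ell(bu)v+\ell(u)bv+\ell(bv)u=0 .
$$
Hence $\ell$ vanishes on a nonempty Zariski open set.
\end{proof}

We will also use that a nonabelian nilpotent subalgebra of $\Gl(2)$ equals $\Sl(2)$. Indeed, an element of nonzero trace would have two eigenspaces, both invariant under the subalgebra; and the proper subalgebras of $\Sl(2)$ are abelian.

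\begin{proof}[Proof of Proposition \ref{prop-zero}]
\emph{Step 1. The ideal $\fa=[V,G_1]$ of $\fg$.} Since $L_\ev=[L_\od,L_\od]$, the map $R$ induces a surjection of $\fg$-modules $V\otimes V\to\fg/\fa$. By Schur's lemma, $V$ has at most one invariant bilinear form up to a scalar. So the commutant of the nilpotent algebra $\fg/\fa$ has codimension at most $1$, whence $\dim\fg/\fa\le1$.

If $\fa=0$, then $\fg$ is abelian, so $\dim V=1$, $R=0$, $\fg=0$ and $\dim L=1$, which is absurd. Thus $G_1\ne0$ and $\fa V=V$. Write $\fg=\fa+K\nabla$, with $\nabla=0$ if $\fg=\fa$. If $\fg\ne\fa$, then $R\equiv\sigma\nabla$ modulo $\fa$, where $\sigma$ is an invariant alternating form. It is nonzero, hence nondegenerate.

\emph{Step 2. The centralizer $C$ of $\fa$ in $\End V$.} View $\varphi\in G_1$ as the symmetric map $\varphi(u,v)=[[\varphi,u],v]$. It is $C$-bilinear, so $C\fa=\fa$. The values of these maps span $V$, and $cc'\varphi(u,v)=\varphi(cu,c'v)=c'c\varphi(u,v)$. So $C$ is commutative.

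The derivation $\partial=\ad\nabla$ of $C$ has kernel $K$, by Schur's lemma. It is nilpotent, since some $\nabla^{2^k}$ commutes with $\fg$ and so is a scalar. It kills squares, so $C=K\oplus\fn$, where $\fn$ is the ideal of elements of square zero. A $\partial$-stable ideal $I\subseteq\fn$ is zero, because $IV$ is a proper $\fg$-submodule.

It follows that $V$ is a free $C$-module, say of rank $\rho$. To see this, take a surjection $C^\rho\to V$ with $\rho$ minimal, and lift $\nabla$ to the sum of $\partial$ and a matrix. The coordinates of the elements of the kernel then generate a $\partial$-stable ideal inside $\fn$.

\emph{Step 3. Either $\rho=1$ and $\fa=C$, or $\rho=2$ and $\fa=\Sl(2,C)$.} If $\rho=1$, then $\fa$ is a nonzero $\partial$-stable ideal of $C$, so $\fa=C$.

Let $\rho\ge2$. If $\fa\subseteq C$, then $\varphi(u,v)\in Cu\cap Cv$. For distinct members $u,v$ of a $C$-basis this shows that the element $\varphi(u,\cdot)$ of $C$ is zero, contrary to $G_1\ne0$. So, by nilpotency, there is $b\in\fa\setminus C$ with $[\fg,b]\subseteq C$. Then $b^2\in C$, and $[\fa,b]$ is a nonzero $\partial$-stable subspace of $C$. Hence $[\fa,b]\not\subseteq\fn$.

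On $V/\fn V$ we therefore have $[b',b]=1$ for some $b'\in\fa$, and $(b+\lambda)^2=0$ for some $\lambda\in K$. So the kernel and the image of $b+\lambda$ coincide there. If $\rho>2$, Lemma \ref{lem-ell} applies on $V/\fn V$ with $\ell(u)=[\varphi(u,\cdot),b]$. It gives $[\fa,b]\subseteq\fn$, a contradiction.

Thus $\rho=2$, and $\fa$ acts on $V/\fn V$ as $\Sl(2)$. The traces over $C$ of the elements of $\fa$ form a $\partial$-stable ideal inside $\fn$, so they vanish. By Nakayama's lemma, $\fa=\Sl(2,C)$.

\emph{Step 4. The size of $C$.} Suppose $C\ne K$. Then $\fg\ne\fa$, and $\partial x=1$ for some $x\in\fn$. Elements of $\fg$ are self-adjoint with respect to $\sigma$, so taking adjoints is an automorphism $c\mapsto c^*$ of $C$ commuting with $\partial$. The elements $c+c^*$ generate a $\partial$-stable ideal inside $\fn$, so $c^*=c$. By \eqref{eq-bianchi},
\begin{equation}\label{eq-b2}
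\sigma(u,v)\nabla w+\sigma(v,w)\nabla u+\sigma(w,u)\nabla v\in\fn V\qquad(u,v,w\in\fn V).
\end{equation}

If $\rho=2$, take a $C$-basis $v_0,w_0$ and put $v=xv_0$, $w=xw_0$. Then $\sigma(v,w)=0$, and \eqref{eq-b2} gives $\sigma(xu,v_0)=0$. As $v_0\notin\fn V$ is arbitrary, $x\fn=0$. For $c\in\fn$ we get $0=\partial(xc)=c+x\partial c$, so $c\in Kx$. Thus $C=K[x]$.

If $\rho=1$, identify $V$ with $C$ and put $w=x$. Then \eqref{eq-b2} shows that the subspace $\{u\in\fn\mid\partial u\in\fn\}$, of codimension $2$, is totally isotropic. So $\dim C$, which is even, is $2$ or $4$.

\emph{Step 5. Identification.} We now know that $d\in\{1,2,4\}$, and the cases $d\le2$ are clear.

Let $\rho=1$ and $\dim C=4$. As $\partial$ has a single Jordan block, $\partial y=x$ for some $y\in\fn$. Then $\partial(xy)=y$. So $C=K[x,y]$, $\partial=\partial_x+x\partial_y$, and $\fg=\fg_4'$.

Let $\rho=2$ and $C=K[x]$. In a $C$-basis, $\nabla=\partial_x+\gamma$ for a matrix $\gamma$, with trace $t_0+t_1x$, say. The matrix $\nabla^2=\gamma_x+\gamma^2$ has trace $t_1+t_0^2$. This is zero, since $\nabla$ has a single eigenvalue. Multiplying one basis vector by $1+t_0x$ adds $t_0+t_0^2x$ to the trace of $\gamma$. After this change $\gamma\in\fa$, so $\fg=\fg_4$.
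\end{proof}

\section{Second cohomology and embedding into $\LL$}\label{sec-h2}

Take $\LL=\Aa_d/K$ with $d=\dim V$ and $J=1$. By Proposition \ref{prop-zero}, we may identify $V$ with $\GG_{-1}$ so that $\fg\subseteq\GG_0$.

\begin{proposition}\label{prop-emb}
There is an embedding $L\to\LL$ which preserves parity and filtration, and induces an embedding $G\to\GG$.
\end{proposition}

\begin{lemma}\label{lem-spencer}
We have $\Homol^k_w(V,\II)=0$ for $w\ne k-1$, and $\Homol^1_w(V,\GG)=0$ for $w>0$.
\end{lemma}

\begin{proof}
Let $d\le2$. The cochain complex of $V$ with coefficients in all divided power polynomials is the de Rham complex, which is exact in positive degrees. Hence $\Homol^k(V,\II)\simeq\bigwedge^{k+1}V^*$. This has weight $k-1$, since constants have degree $-2$.

For $d=4$, both $x\II$ and $\II/x\II$ are the module just considered, with $xV$ acting trivially. The K\"unneth formula and the long exact sequence give the first claim.

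A $1$-cocycle $c$ of positive weight takes values in $\II$, unless possibly $d=4$ and $w=1$. In that case apply Lemma \ref{lem-ell} with $\varphi(u,v)=c(u)v$ and $b=x$. It shows that the coefficient of $\partial_x$ in $c(u)$ is zero. So the second claim follows from the first.
\end{proof}

The second claim says that $\GG$ is the full Cartan prolongation of $(V,\GG_0)$. Consequently, the transitive algebra $G$ is a graded subalgebra of $\GG$.

\begin{lemma}\label{lem-res}
For $w>0$, the restriction $\Homol^2_w(G,\GG)\to\Homol^2_w(V,\GG)$ is injective.
\end{lemma}

\begin{proof}
A class in the kernel is represented by a cocycle $c$ with $c(V,V)=0$. Suppose that $c(V,G_j)=0$ for all $j<i$, where $i\ge0$. For $a\in G_i$, the cocycle equation on $V\times V\times\{a\}$ says that $c(\cdot,a)$ is a $1$-cocycle on $V$, of weight $i+w>0$. By Lemma \ref{lem-spencer}, $c(u,a)=[u,b(a)]$ for a unique $b(a)\in\GG_{i+w}$. Extend $b$ by zero to the other components, and subtract its coboundary. This achieves $c(V,G_j)=0$ for $j\le i$.

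So we may assume $c(V,G)=0$. Then $[u,c(a,a')]=c([u,a],a')+c(a,[u,a'])$ for $u\in V$. Induction on the degrees of $a,a'$, together with transitivity, gives $c=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-emb}]
If $d=4$, the coefficient of $x$ in the bracket of two odd elements of $\LL$ defines a nonzero $\fg_4$-invariant form $\sigma'$ on $V$. By Schur's lemma it is proportional to $\sigma$. Compose $G\to\GG$ with the automorphism acting on $G_i$ by $t^i$. For a suitable $t\in K^*$, this makes $\sigma'=\sigma$.

Lift $G\to\GG$ to a linear map $\iota:L\to\LL$ preserving parity and filtration, and put $\Delta(a,b)=\iota[a,b]+\{\iota a,\iota b\}$. By the Jacobi identities, the cyclic sum of $\Delta([a,b],c)+\{\Delta(a,b),\iota c\}$ is zero. So if $\Delta\ne0$, its leading part is a $2$-cocycle on $G$ with values in $\GG$, of even weight $w\ge2$.

The restriction of this cocycle to $V$ takes values in $\II$. This is automatic unless $d=4$ and $w=2$, and then the coefficient of $\partial_x$ is $\sigma+\sigma'=0$. By the two lemmas, the cocycle is the coboundary of a $1$-cochain of weight $w$. Adding a lift of that cochain to $\iota$ increases $w$. Since $\LL$ is complete, these corrections converge to a homomorphism.
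\end{proof}

\section{First cohomology and equations for $L$}\label{sec-h1}

From now on $L\subset\LL$. When $d=1$, everything referring to $q$, $m$ or $z_2$ is to be omitted.

Put $\theta=0$, $1+p\partial_p$, $x\partial_x$ for $d=1,2,4$, respectively. Let $\DD$ be the space of operators on $\Aa_d$ spanned by $\theta$, by $\partial_p^{2^j}$ and $\partial_q^{2^j}$ for $j\ge1$, and by the $X_u$ with $u$ even. All of them are derivations of the bracket. The generators other than the $X_u$ commute with each other, so every commutator in $\DD$ is some $X_u$. We say that a map has \emph{degree $\ge w$} if it shifts the filtration by at least $w$.

\begin{proposition}\label{prop-eq}
After a linear change of $p,q$ of determinant $1$, there are $n\ge m\ge1$ with $n\ge2$, and commuting operators
$$
z_1=\partial_p^N+z_1',\qquad z_2=\partial_q^M+z_2'
$$
on $\Aa_d$, such that $L$ is an ideal of their joint kernel in $\LL$. Here $z_1',z_2'\in\DD$ have degrees $>-N$ and $>-M$, respectively.
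\end{proposition}

\begin{lemma}\label{lem-odd}
After such a change of variables, the odd part of $G$ is $VU$, where $U$ is spanned by the $p^{(2i)}q^{(2j)}$ with $2i<N$, $2j<M$, for some $n\ge m\ge1$, $n\ge2$. Moreover, $U\cap\fm\subset G$.
\end{lemma}

\begin{proof}
The span $E$ of all $p^{(2i)}q^{(2j)}$ is a divided power algebra in $s=p^{(2)}$ and $t=q^{(2)}$, with partial derivatives $\delta_1=\partial_p^2$ and $\delta_2=\partial_q^2$. For $e\in E$ we have $e_p=p\delta_1e$ and $e_q=q\delta_2e$. Multiplication identifies $V\otimes E$ with the odd part of $\GG$, and $\GG_0$ acts on the first factor only. As $V$ is irreducible over $\fg$, the odd part of $G$ is $VU$ for a graded subspace $U\ni1$ of $E$. It is stable under $\delta_1=(\ad q)^2$ and $\delta_2=(\ad p)^2$.

For $e,e',f\in E$ we have
\begin{equation}\label{eq-E}
\{pe,qe'\}=ee',\qquad\{f,qe'\}=p\,\delta_1(f)e',\qquad\{f,pe'\}=q\,\delta_2(f)e' .
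\end{equation}
(For $d=1$, $\delta_1=(\ad p)^2$, and the first two formulas hold with $pe'$ in place of $qe'$.) Hence $UU\cap\fm\subset G$, and $\delta_i(UU)$ lies in $U_0=\{e\in E\mid eU\subseteq U\}$. The latter is a graded subalgebra of $E$, stable under the $\delta_i$ and contained in $U$.

By \S\ref{ss-dp}, after a linear change of $s,t$ the algebra $U_0$ is spanned by the $s^{(i)}t^{(j)}$ with $i<N/2$, $j<M/2$, where $N\ge M\ge2$. Since $\delta_iU\subseteq U_0$, we have $U\subseteq U_0+\langle s^{(N/2)},t^{(M/2)}\rangle$.

Suppose $N=2$. Then $U_0=K$ and $U\subseteq\langle1,s,t\rangle$. The inclusion is proper, because $\delta_1(st)\notin U_0$. So $U$ is a subalgebra, and $U=U_0=K$, contrary to $G_1\ne0$.

Thus $N>2$. Then $sU\subseteq U$, which forces $U=U_0$. A linear form in $\delta_1,\delta_2$ is the square of a linear form in $\partial_p,\partial_q$. So $VU$ is the joint kernel, in the odd part of $\GG$, of $\partial_1^N$ and $\partial_2^M$ for some basis $\partial_1,\partial_2$ of $\langle\partial_p,\partial_q\rangle$. Rescale this basis to have determinant $1$, and take the dual variables.
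\end{proof}

\begin{lemma}\label{lem-der}
Every parity-preserving derivation $D:L\to\LL$ of degree $\ge w$ is the restriction of an element of $\DD$ of degree $\ge w$.
\end{lemma}

\begin{proof}
We may assume that $w$ is even. Let $\bar D:G\to\GG$ be the induced derivation of weight $w$. By completeness, it suffices to kill $\bar D$ by subtracting an element of $\DD$ of degree $\ge w$. By transitivity, $\bar D$ is determined by its restriction to $V$ if $w\ge0$, and to $G_{-w-1}$ if $w<0$.

\emph{Case $w>0$.} By Lemma \ref{lem-spencer}, a suitable $X_u$ will do.

\emph{Case $w=0$.} Let $\delta=\bar D|_V$, so that $\bar D|_\fg=\ad\delta$. For $d\le2$ we have $\Gl(V)=\GG_0+K\theta$, and we are done. For $d=4$ we claim that
$$
\delta\in\fg_4+Kx\partial_x+Ky\partial_y .
$$
This space is stable under linear changes of $p,q$, so in proving the claim we may assume $\fg\supseteq\fg_4'$. Write $\delta=\alpha+\beta\partial_x+\gamma\partial_y+\kappa\partial_x\partial_y$, with coefficients in $K[x,y]$. The operators $[\delta,y]$ and $[\delta,xy]$ lie in $\fg_4$. Their coefficients of $\partial_x$ are $\kappa$ and $x\kappa$, so $\kappa=0$. With $\partial=\partial_x+x\partial_y$, we also have
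$$
[\delta,\partial]=\partial(\alpha)+\partial(\beta)\partial_x+(\partial(\gamma)+\beta)\partial_y\in\fg_4 .
$$
Hence $\beta\in\langle1,x\rangle$ and $\gamma\in\langle1,x,y\rangle$, which proves the claim.

Subtracting an element of $\DD$, we may assume $\delta=cy\partial_y$ with $c\in K$. Then $\bar D\fg\subset\II$. Compare the coefficients of $x$ in $D\{u,v\}=\{Du,v\}+\{u,Dv\}$ for odd $u,v$. On the classes in $V$ this gives $0=\sigma(\delta u,v)+\sigma(u,\delta v)=c\sigma(u,v)$. So $c=0$.

\emph{Case $w=-2k<0$.} Here $\bar D$ vanishes on $G_i$ for $i<2k-1$, in particular on $\fg$. So $\bar D:G_{2k-1}\to V$ is $\fg$-linear. By Schur's lemma it has the form $ve\mapsto\xi(e)v$, for a linear form $\xi$ on the part of $U$ of order $2k$.

Let $ee'\ne0$ be a product of two nonconstant monomials of $U$, of total order $2k$. Then $e$ is not the top monomial of $U$, so $e=\delta_if$ for some $i$ and some monomial $f\in U$. The elements $f$, $pe'$, $qe'$ of $G$ have degree $<2k-1$, so \eqref{eq-E} gives $\xi(ee')=0$. Thus $\xi$ can be nonzero only on $p^{(2k)}$ and $q^{(2k)}$, and only if $2k$ is a power of $2$. Subtract the corresponding combination of $\partial_p^{2k}$ and $\partial_q^{2k}$.
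\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-eq}]
By Lemma \ref{lem-odd}, $\partial_p^N$ kills $G_{N-1}$. So its restriction to $L$ has degree $>-N$, and Lemma \ref{lem-der} provides $z_1'$ with $z_1L=0$. We get $z_2$ in the same way. The commutator $[z_1,z_2]$ equals $X_u$ for an even $u$ which centralizes $L$. By transitivity, $u$ is a constant, so $[z_1,z_2]=0$.

The joint kernel $\mathcal K$ of $z_1,z_2$ in $\LL$ is a $\mathbb Z/2$-graded subalgebra containing $L$. The lowest-degree terms of its odd elements are killed by $\partial_p^N$ and $\partial_q^M$, so they lie in $G$. Hence $\mathcal K_\od=L_\od$, and $L=L_\od+[L_\od,L_\od]$ is an ideal of $\mathcal K$.
\end{proof}

\section{Normal forms}\label{sec-norm}

\begin{proposition}\label{prop-norm}
The algebra $L$ is isomorphic to one of the algebras of \S\ref{ss-list}: to $\mathsf W$ if $d=1$, to $\mathsf H$, $\mathsf T$ or $\mathsf A$ if $d=2$, and to $\mathsf P$ or $\mathsf Q$ if $d=4$. The isomorphism can be chosen to preserve the filtrations.
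\end{proposition}

In this section parity is no longer used. Successive approximations refer to the order, with $x$ of order $1$. All the transformations below preserve $\LL_{(0)}$.

\begin{lemma}\label{lem-theta}
Let $f\in\Oo_2$ have order $\ge2$, and put $s=f_pf_q$. Let $\Theta_f$ be the automorphism of the associative algebra $\Aa_4$ given by
$$
g\mapsto g+x(f_pg_q+f_qg_p)\quad(g\in\Oo_2),\qquad x\mapsto x(1+s)+f .
$$
Then $\Theta_f$ transforms the bracket \eqref{br4} with $J=1+s$ into the bracket with $J=1$.
\end{lemma}

\begin{proof}
Let $P=p+xf_q$, $Q=q+xf_p$ and $x'$ be the images of $p,q,x$. Using $f^2=f_p^2=f_q^2=0$, one checks that $\Theta_f(s)=s$ and that
$$
\partial\Theta_f(g)=\Theta_f(g_p)\partial P+\Theta_f(g_q)\partial Q\qquad(g\in\Oo_2,\ \partial=\partial_p,\partial_q,\partial_x).
$$
So it is enough to compute the brackets of $P,Q,x'$ for $J=1$. They are
\begin{gather*}
\{P,P\}=\{Q,Q\}=0,\qquad\{P,Q\}=1+s,\qquad\{x',x'\}=1,\\
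\{P,x'\}=x(s_q+f_{pq}f_q+f_pf_{qq})=0,
\end{gather*}
and likewise $\{Q,x'\}=0$.
\end{proof}

The next lemma is a version of Wilson's reduction of volume forms \cite{W2}. For part (iii), compare \cite{KKC} and \cite{Kon}.

\begin{lemma}\label{lem-J}
Let $J(0)=1$, and let $n,m$ be in the ranges of \S\ref{ss-list}.
\begin{enumerate}[\upshape(i)]
\item If $J\in B$, the commutant of $B/K$ is isomorphic to $\mathsf H(n,m)$ when $1\in\{B,B\}$, and to $\mathsf T(n,m)$ otherwise.
\item If $J\in\eps B$, the commutant of $\eps B$ is isomorphic to $\mathsf A(n,m)$.
\item If $J\in B$, the commutants of $(B+xB)/K$ and $(B+x\eps B)/K$ are isomorphic to $\mathsf P(n,m)$ and $\mathsf Q(n,m)$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $J=J_0$ or $J=\eps J_0$, with $J_0\in B$. Let $\phi$ be a scalar multiple of a decomposable monomial of $B$, of order $k+1$. Then $\phi^{(i)}=0$ for $i\ge2$. So the substitution $p\mapsto p+\phi$ is $g\mapsto g+\phi g_p$, and it preserves $B$ and $\eps B$. Taking $p+\phi$ as a new variable adds $\phi_p$ to $J_0$, modulo terms of order $>k$. Similarly, $q+\phi$ adds $\phi_q$.

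Every monomial of $B$ other than $1$ and $\mu$ is such a $\phi_p$ or $\phi_q$. Indeed, $p^{(i)}=(p^{(i)}q)_q$ and $q^{(j)}=(pq^{(j)})_p$, and in a mixed monomial we raise an exponent which is not maximal. By induction on $k$ we reach $J_0=1+c\mu$, $c\in K$.

(i) Now $\{B,B\}=JB^\circ$, which contains $1$ only when $c=0$. If $c\ne0$, rescaling $p$ makes $c=1$, at the cost of a constant factor in the bracket. Such a factor does not affect the isomorphism class.

(ii) Take the new variable $Q=q+cp^{(N-1)}$; the monomial $p^{(N-1)}$ is decomposable as $n\ge2$. Then $\{p,Q\}=\eps(1+c\mu)=\eps(Q)$.

(iii) Let $e=1$ or $\eps$, and $f=\sqrt c\,e\,p^{(N/2)}q^{(M/2)}$. Then $f_pf_q=c\mu$, and $\Theta_f$ preserves $B+xeB$. Apply Lemma \ref{lem-theta}.

In each case the commutant is the algebra in the table, by \S\ref{ss-list} and Lemma \ref{lem-simple}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-norm}]
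Write $z_i=Z_i+a_i$, where $Z_i$ is a derivation of the associative algebra $\Aa_d$ and $a_i\in K$. We have $a_i=0$ unless $d=2$. With respect to the order, the leading terms of these operators are still $\partial_p^N$ and $\partial_q^M$, since $X_u$ lowers the order by at most $1$.

The Koszul complex $\Oo_2\to\Oo_2^2\to\Oo_2\to0$ of $\partial_p^N,\partial_q^M$ is exact. By completeness, we get:
\begin{itemize}
\item[$(*)$] if two commuting operators on $\Oo_2$ have these leading terms, then the leading forms of the elements of their joint kernel span $B$.
\end{itemize}
For $d=1$, read $\Oo_1$ and $\Oo_1(n)$ for $\Oo_2$ and $B$ throughout.

\emph{Step 1. For $d=4$, we may assume that the $Z_i$ preserve $\Oo_2$ and $x\Oo_2$.} The decomposition $\Oo_2\oplus x\Oo_2$ is a $\mathbb Z/2$-grading for both the product and the bracket. Let $Z$ be a derivation of both operations which interchanges the summands. Applying $Z$ to $\{x,g\}=0$, $g\in\Oo_2$, we find $Z=X_{xv}$ with $v=Z(x)$. Therefore $Z_i=Z_i^0+X_{xv_i}$, where $Z_i^0$ preserves the summands and $v_i\in\Oo_2$. The relation $[Z_1,Z_2]=0$ gives $Z_1^0(xv_2)=Z_2^0(xv_1)$.

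Suppose $(v_1,v_2)\ne0$, and let $l=\min(\operatorname{ord}v_1+N,\operatorname{ord}v_2+M)\ge2$. Let $\bar v_1,\bar v_2$ be the components of $v_1,v_2$ of orders $l-N$, $l-M$. Then $\partial_p^N\bar v_2=\partial_q^M\bar v_1$. So there is a homogeneous $f$ of order $l$ with $\partial_p^Nf=\bar v_1$ and $\partial_q^Mf=\bar v_2$.

Choose a homogeneous $r$ of order $2l-1$ with $r_p=f_pf_q$. The substitution $p\mapsto p+r$ transforms the bracket with $J=1$ into that with $J=1+f_pf_q$. Following it by $\Theta_f$, we get an automorphism of both operations. It equals $1+X_{xf}$ up to terms raising the order by at least $2l-2$, while $X_{xf}$ raises the order by $l-1$. Conjugation by this automorphism adds $X_{x\bar v_i}$ to $Z_i$, up to higher terms, and so increases $l$. The product of the automorphisms obtained in this way converges, and removes $v_1,v_2$.

\emph{Step 2. We may assume that the joint kernel of $Z_1,Z_2$ in $\Oo_2$ is $B$.} Call this kernel $\mathcal B$. Put $\fb=\mathcal B\cap\fm$, and let $\widetilde{\mathcal B}$ consist of all $f\in\Oo_2$ with $Z_1f,Z_2f\in K$. The leading forms of $\mathcal B$ span $B$, by $(*)$. Those of $\widetilde{\mathcal B}$ lie in $B+\langle p^{(N)},q^{(M)}\rangle$. For $f\in\fb$, applying $z_i$ to $\{f^{(2)},g\}=f\{f,g\}$ gives $\{Z_i(f^{(2)}),g\}=0$ for all $g$. So $f^{(2)}\in\widetilde{\mathcal B}$.

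A monomial of order $\ge2$ in $B+\langle p^{(N)},q^{(M)}\rangle$ is either decomposable in $B$, or the divided square of a monomial of $B$. Also, $f\mapsto f^{(2)}$ is additive on $\fb$ modulo $\fb^2$, and maps $\fb^2$ into itself. Subtracting leading forms one after another, we obtain the following. Any $g\in\fb$ with leading form $p^{(2^j)}$, $j\ge1$, is congruent modulo $\fb^2$ to $f^{(2)}$ for some $f\in\fb$ with leading form $p^{(2^{j-1})}$.

Descending from $j=n-1$, we find $P\in\fb$ with leading form $p$ such that $P^{(2^j)}\in\mathcal B$ for all $j<n$. In the same way we find $Q$. The $P^{(i)}Q^{(j)}$ with $i<N$, $j<M$ lie in $\mathcal B$, and span it by dimension. Take $P,Q$ as new variables, and rename them $p,q$. For $d\ge2$ the bracket acquires a factor $J=\{p,q\}$ with $J(0)=1$. For $d=1$ it is unchanged, as $P_p^2=1$.

\emph{Step 3. The joint kernel of $z_1,z_2$.} Suppose first that $a_1=a_2=0$. Then $\{\widetilde{\mathcal B},\widetilde{\mathcal B}\}\subseteq B$, so $J\in B$. As $L$ is perfect, it is an ideal of $B/K$ if $d\le2$. If $d=4$, it is an ideal of $(B+x\Mm)/K$, where $x\Mm$ is the joint kernel in $x\Oo_2$. Here $\Mm$ is a $B$-module with $\{B,\Mm\}\subseteq\Mm$, so it is stable under $\partial_p$ and $\partial_q$.

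Suppose now that $d=2$ and $(a_1,a_2)\ne0$. Let $\Mm$ be the joint kernel of $z_1,z_2$ in $\Oo_2$. It is a $B$-module, and $1\notin\Mm$ since $z_i(1)=a_i$. If both $z_if$ are constants, commutativity gives $a_1z_2f=a_2z_1f$, so $f\in\Mm+K$. Thus $L$ is an ideal of $\Mm$. As the $z_i$ are derivations of the bracket, $\{B,B\}\subseteq\Mm$ and $\{B,\Mm\}\subseteq B$. Hence $J\in\Mm$, and $\Mm$ is again stable under $\partial_p=JX_q$ and $\partial_q=JX_p$.

In both situations, $(*)$ shows that $\Mm$ has dimension $NM$ and contains a unit. So it is free of rank $1$ over $B$. The operators $\partial_p^N,\partial_q^M$ on $\Mm$ are $B$-linear and commute with $\partial_p,\partial_q$. So they are scalars $\alpha,\beta$. If $\alpha=\beta=0$, then $\Mm=B$, which is possible only for $d=4$.

If $\beta\ne0$, a linear change replacing $\partial_p$ by a suitable $\partial_p+t\partial_q$ makes $\alpha=0$. It preserves $B$, as $n\ge m$. If $\beta=0\ne\alpha$, interchange $p,q$ and $n,m$, giving up the inequalities on $n,m$. In either case a rescaling of determinant $1$ then gives $(\alpha,\beta)=(0,1)$, that is, $\Mm=\eps B$.

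\emph{Step 4. Conclusion.} For $d=1$, $L$ is an ideal of $\mathsf W(n)$, and so equals it. Otherwise $L$ is an ideal of one of
$$
B/K,\qquad\eps B,\qquad(B+xB)/K,\qquad(B+x\eps B)/K,
$$
with $J$ as in Lemma \ref{lem-J}. Recall that $L\cap\LL_{(0)}$ is irreducible on $\LL/\LL_{(0)}$. If $n=1$, then $p^{(2)}$ occurs in no element of $L$, so $\langle q\rangle$ or $\langle q,xq\rangle$ is invariant. Hence $n\ge2$. In the first and third cases, $m\ge2$ for the same reason. So $n,m$ lie in the ranges of the table.

Being perfect, $L$ is a nonzero ideal of the commutant. By Lemmas \ref{lem-J} and \ref{lem-simple}, the commutant is a simple algebra from the table, so it equals $L$. Finally, the subalgebra $L_{(0)}$, which we have preserved throughout, determines the filtration.
\end{proof}

\section{Simple Lie algebras having a Cartan subalgebra of toral rank $1$}\label{sec-main}

\begin{theorem}\label{th-main}
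For a finite-dimensional simple Lie algebra $L$ over an algebraically closed field of characteristic $2$, the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $L$ has a Cartan subalgebra of toral rank $1$;
\item $L$ has a $\mathbb Z/2$-grading with nilpotent even part;
\item $L$ is isomorphic to one of the algebras
\begin{alignat*}{2}
&\mathsf W(n),&\qquad&n\ge2;\\
&\mathsf H(n,m),\ \mathsf T(n,m),\ \mathsf P(n,m),&&n\ge m\ge2;\\
&\mathsf A(n,m),\ \mathsf Q(n,m),&&n\ge2,\ m\ge1.
\end{alignat*}
\end{enumerate}
These algebras are pairwise nonisomorphic, and their absolute toral ranks are those listed in \S\ref{ss-list}.
\end{theorem}

The equivalence follows from Proposition \ref{prop-norm} and Lemma \ref{lem-simple}. For the remaining assertions we need three lemmas.

Let $L^{[j]}\subseteq L_2$ be the span of all $(\ad u)^{2^i}$ with $u\in L$, $0\le i\le j$. We say that $L$ has \emph{type} $(\lambda_1,\dots,\lambda_k)$ if $L^{[1]}$ is spanned modulo $L$ by operators $D_1,\dots,D_k$ with two properties. First, the powers $D_i^{2^j}$, $0\le j<\lambda_i$, are linearly independent modulo $L$. Second, for each $i$ the last of these powers has square zero or is idempotent.

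Squaring is additive modulo $L$, because $[L_2,L_2]\subseteq L$. So $\dim L^{[j]}/L^{[j-1]}$ is the number of $i$ with $\lambda_i\ge j$. Hence the type, up to ordering, is an invariant of $L$, and $\sum\lambda_i=\dim L_2/L$.

\begin{lemma}\label{lem-type}
The types are as follows.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
&D_1,\dots,D_k&\text{type}\\ \hline
\mathsf W(n)&\partial_p^2,\ X_{p^{(N)}}&(n-1,1)\\
\mathsf H(n,m)&\partial_p^2,\ \partial_q^2,\ X_\mu&(n-1,m-1,1)\\
\mathsf T(n,m)&X_q^2,\ X_p^2&(n,m)\\
\mathsf A(n,m)&\partial_p^2,\ X_p^2,\ X_{\eps\mu}&(n-1,m,1)\\
\mathsf P(n,m)&\partial_p^2,\ \partial_q^2,\ X_{p^{(N)}},\ X_{q^{(M)}}&(n-1,m-1,1,1)\\
\mathsf Q(n,m)&\partial_p^2,\ \partial_q^2,\ X_{p^{(N)}},\ X_{q^{(M)}}&(n-1,m,1,1)
\end{array}
$$
\end{lemma}

\begin{proof}
For $h\notin\fm$ put $h^{(2)}=(h+h(0))^{(2)}+h(0)h$. Squaring the vector fields, we get
\begin{alignat*}{2}
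X_f^2&=X_{(f_p)^{(2)}}+f_p(0)^2\partial_p^2&\qquad&(d=1),\\
X_f^2&=X_{Jf_pf_q}+f_q(0)^2X_q^2+f_p(0)^2X_p^2&&(d=2,4,\ f\in\Oo_2),\\
X_{xh}^2&=X_{h^{(2)}}&&(d=4,\ J=1,\ h\in\Oo_2).
\end{alignat*}
For $h$ in $B$ or $\eps B$ we have $h^{(2)}\in B+\langle p^{(N)},q^{(M)}\rangle$. So $L^{[1]}$ lies in the span of $L$ and the listed operators. All of them occur. With $e=1$ or $\eps$ as appropriate, take $f=ep$, $eq$, $ep^{(N/2)}q^{(M/2)}$ and $h=ep^{(N/2)}$, $eq^{(M/2)}$; for $d=1$ take $f=p$, $p^{(N/2+1)}$.

The operators $X_\mu$, $X_{\eps\mu}$, $X_{p^{(N)}}$, $X_{q^{(M)}}$ have square zero. On $\mathsf Q$, $\partial_q^M$ is the idempotent $x\partial_x$. For $c$ independent of $p$, evaluation on the $p^{(i)}$ gives
\begin{equation}\label{eq-cyc}
D^N=cD\ \text{ on }B,\qquad\text{where }D=(1+cp^{(N-1)})\partial_p .
\end{equation}
Hence on $\mathsf T$ we have $X_q^N=X_{q^{(M)}}$ and $X_p^M=X_{p^{(N)}}$.

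On $\mathsf A$, the operator $X_p^2$ sends $\eps q^{(j)}$ to $\eps q^{(j-2)}$ for $j\ge2$, kills $\eps q$, and sends $\eps$ to $\eps q^{(M-2)}$. So $X_p^M$ is the idempotent $\eps f\mapsto\eps(f+qf_q)$, which has trace $1$ on $G_{-1}$.

It remains to check independence modulo $L$, and for this we pass to leading terms. They are of three kinds. The first are the operators $\partial_p^{2^j}$, $\partial_q^{2^j}$ with $0<j<n$ and $0<j<m$, respectively. The second are elements of $\GG$ among $\mu$, $p^{(N)}$, $q^{(M)}$; those which occur are independent modulo $G$. The third, for $\mathsf A$ and $\mathsf Q$ only, is one operator of degree $0$ outside $\GG_0$. Together they are independent modulo $\ad G$.
\end{proof}

\begin{lemma}\label{lem-tr}
For each algebra $L$ of \S\ref{ss-list}, $\TR(L)=\dim L_2/L$.
\end{lemma}

\begin{proof}
Put $r=\dim L_2/L$. By Lemma \ref{lem-type}, this is the number in the last column of the table in \S\ref{ss-list}.

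\emph{Upper bound.} The operators $X_f$ give a faithful action of $L$ by derivations on a local algebra $\mathcal R$. Here $\mathcal R$ is $\Oo_1(n)$ for $\mathsf W$; $B$ for $\mathsf H$, $\mathsf T$, $\mathsf A$; $B+xB$ for $\mathsf P$; and $B+x\eps B$ for $\mathsf Q$. It has $k$ generators, where $k=r+1$ for $\mathsf H$, $\mathsf P$, and $k=r$ otherwise. The restricted algebra generated by $L$ in $\Der(\mathcal R)$ maps onto $L_2$, and tori lift. So it suffices to bound the dimension of a torus $T$ in it.

We can choose the $k$ generators of $\mathcal R$ to be weight vectors for $T$. Their weights span $T^*$, so $\dim T\le k$. Suppose equality holds. The squarefree monomials in the generators span $\mathcal R$ and have distinct weights, so the zero weight space is $K$. For $\mathsf H$ and $\mathsf P$ this is impossible, since the coefficient of $\mu$, respectively $x\mu$, is a nonzero invariant linear form which vanishes on $K$. Thus $\TR(L)\le r$.

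\emph{Lower bound.} It suffices to grade $L$ by an elementary abelian $2$-group, with components of dimension at most $1$. The squares of homogeneous elements are then diagonal. They generate a torus $T$ with $L_2=L+T$, so $\dim T\ge r$.

Put $D_1=(1+p^{(N-1)})\partial_p$ and $D_2=(1+q^{(M-1)})\partial_q$. By \eqref{eq-cyc}, the derivations $D_1^N+D_1$ and $D_2^M+D_2$ vanish on $B$. On $\eps B$ they are $B$-linear and commute with $D_1,D_2$, so they are scalars. Hence $D_1,D_2$ are simultaneously diagonalizable on $B$ and on $\eps B$. A common eigenvector is a unit, since otherwise some $D_i$ would lower its order. So $B$ and $\eps B$ are graded by the additive group $K^2$, with components of dimension at most $1$.

For a homogeneous $e$ with $e(0)=1$, take $J=e(1+p^{(N-1)})(1+q^{(M-1)})$. The bracket \eqref{br2} becomes
$$
\{f,g\}=e(D_1f\,D_2g+D_2f\,D_1g),
$$
which is homogeneous once the grading is shifted by the degree of $e$. Now apply Lemma \ref{lem-J}. For $e=1$ we have $1\notin\{B,B\}$, and we get $\mathsf T$. For $e\in B$ with eigenvalues $(0,1)$, the bracket of the eigenvectors with eigenvalues $(1,0)$ and $(1,1)$ is a nonzero constant, and we get $\mathsf H$. For $e\in\eps B$ we get $\mathsf A$. For $\mathsf P$ and $\mathsf Q$, take $e=1$ and grade also by the exponent of $x$ modulo $2$. For $\mathsf W$, note that $f_pg_p=D_1f\,D_1g$.
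\end{proof}

\begin{lemma}\label{lem-n}
Within each of the families $\mathsf A$ and $\mathsf Q$, the isomorphism class determines $n$.
\end{lemma}

\begin{proof}
Define a $\mathbb Z$-grading $L=\bigoplus L^i$ as follows. In $\mathsf A$, put $\eps p^{(i)}q^{(j)}$ in $L^{i-1}$. In $\mathsf Q$, put $p^{(i)}q^{(j)}$ in $L^{2i-2}$ and $x\eps p^{(i)}q^{(j)}$ in $L^{2i-1}$. The number of nonzero components is $N$, respectively $2N$. Maximal tori of the algebraic group $\Aut(L)$ are conjugate. So it suffices to show that the torus defining this grading is maximal.

Let $S$ be a torus containing it; $S$ preserves each $L^i$. Let $F=\langle q^{(j)}\mid j<M\rangle$. In both cases, the action of $L^0$ on $L^{-1}$ is the irreducible action of $F\partial_q$ on $\eps F$. The determinant of $\phi\partial_q$ on $\eps F$ is $\phi(0)^M$, so $S$ fixes the linear form $\phi\mapsto\phi(0)$.

Therefore $S$ preserves the kernel of this form, and the filtration of $F\partial_q$ by order which this subalgebra determines. It acts trivially on the first quotient, hence on all quotients by transitivity. Being a torus, it acts trivially on $L^0$, and so by scalars on $L^{-1}$. Finally, $L^{-2}=[L^{-1},L^{-1}]$, and no nonzero element of $L^i$, $i\ge0$, commutes with $L^{-1}$. So $S$ acts faithfully on $L^{-1}$, and $\dim S=1$.
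\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{th-main}]
The toral ranks are given by Lemmas \ref{lem-type} and \ref{lem-tr}. The parity of the dimension and the number of parts of the type separate all the families, except $\mathsf W$ from $\mathsf T$. These two differ by the presence of a part equal to $1$. Within $\mathsf W$, $\mathsf H$, $\mathsf T$, $\mathsf P$, the type determines the parameters. Within $\mathsf A$ and $\mathsf Q$, use Lemma \ref{lem-n} and the dimension.
\end{proof}

\begin{corollary}
A simple Lie algebra of absolute toral rank $r$ with a Cartan subalgebra of toral rank $1$ has dimension $2^r-1$ or $2^{r+1}-2$. For $r=2$ the only such algebra is $\mathsf W(2)$. For $r\ge3$ there are exactly $3r+\lfloor r/2\rfloor-7$ of them. In particular, for $r=3$ they are $\mathsf W(3)$, $\mathsf A(2,1)$ and $\mathsf H(2,2)$, of dimensions $7$, $7$ and $14$.
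\end{corollary}

\begin{proof}
This is read off from the table. For $r\ge3$ its rows contribute $1$, $\lceil r/2\rceil-1$, $\lfloor r/2\rfloor-1$, $r-2$, $\lfloor r/2\rfloor-1$ and $r-3$ algebras.
\end{proof}

\section{On Skryabin's algebras}\label{sec-skr}

Write $W_1(n)=\Oo_1(n)\partial_p$, and let $\partial$ be the standard derivation of $\Oo_1(2)$. Skryabin \cite[pp.~691--692]{Sk} constructed a series of simple filtered deformations of graded algebras $G$ with
\begin{equation}\label{eq-between}
W_1'(n)\otimes\Oo_1(2)+K\partial\ \subseteq\ G\ \subseteq\ W_1(n)\otimes\Oo_1(2)+K\partial ,\qquad n\ge2,
\end{equation}
where the grading comes from the first tensor factor. The two-parameter family of \cite{GZ} consists of such deformations with $n=2$.

\begin{corollary}
Every simple filtered deformation of an algebra \eqref{eq-between} is isomorphic to $\mathsf Q(n,1)$. In particular, it has dimension $2^{n+2}-1$ and absolute toral rank $n+2$.
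\end{corollary}

\begin{proof}
Here $G_0=\fg_4'$. The Fitting decomposition with respect to a lift of the identity operator in $G_0$ is a $\mathbb Z/2$-grading. Its even part is nilpotent, by the eigenvalue argument of Lemma \ref{lem-simple}. So the filtration is of the kind considered in \S\ref{ss-setup}, with $d=4$, and Proposition \ref{prop-norm} applies. Among the algebras $\mathsf P$ and $\mathsf Q$, only the $\mathsf Q(n',1)$ have zero component $\fg_4'$. Comparing dimensions gives $n'=n$.
\end{proof}

Thus Skryabin's algebras are non-alternating Hamiltonian algebras. For $n=2$, and over an algebraically closed field, we recover the isomorphism theorem and the value of the absolute toral rank obtained in \cite{GGRZ}.

\end{document}
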